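\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcosh}{arcosh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\title{\bf Optimal cross-tie walls in Aviles--Giga type energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the minimal energy of a fold in models of Aviles--Giga type whose optimal transition layers are not one-dimensional. We first treat a class of isotropic potentials that contains $(1-|\nabla u|^\gamma)^2$ for all $0<\gamma<2$, and hence the squared distance to the unit circle. For these potentials we prove that the cross-tie pattern is asymptotically optimal for a $180^\circ$ fold and has strictly less energy than the one-dimensional layer, whereas the latter is optimal for all angles up to $90^\circ$. This settles a question left open by Ignat and Moser. For a logarithmic potential we obtain the fold energy at every angle, with a transition to cross-ties exactly at $90^\circ$. Finally, we find the exact energy of the symmetric fold in the anisotropic model of Jin and Kohn for all values of the anisotropy.
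\end{abstract}

\section{Introduction}

Smectic liquid crystals, blistered thin films and soft ferromagnetic films are often described by a planar gradient field that prefers to have unit length \cite{AG87,OG,HS}. Such a field generally cannot be smooth, and its energy concentrates on lines known as folds or walls. The standard model is the Aviles--Giga functional, in which the Hessian of a scalar function $u$ competes with a potential $W(\nabla u)$. The basic quantity in this theory is the least energy per unit length of a fold joining two given states.

An upper bound for this quantity comes from a layer that depends only on the distance to the fold. For $W(p)=(1-|p|^2)^2$, Jin and Kohn \cite{JK} proved that this bound is sharp; see also \cite{ADM,AG99,DKMO01,CDL,Pol}. Their method of calibrations, or entropies, was later extended to other energies in \cite{IMe,IMon,IMo25}. One-dimensional layers are not always optimal, however. Jin and Kohn themselves found a two-dimensional pattern with less energy for a strongly anisotropic potential, and related examples appear in \cite{ADM}. In such cases little is known about the optimal value. It has been determined in some neighboring micromagnetic models \cite{RS,ARS,IMo12}. Most notably, Alouges, Rivi\`ere and Serfaty \cite{ARS} identified the \emph{cross-tie wall}, a periodic array of vortices and walls of smaller angle, as the optimal structure. Their argument uses fields of exactly unit length with a penalized divergence.

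For Aviles--Giga type energies, the problem was recently taken up by Ignat and Moser \cite{IMo25}. They derived a lower bound in terms of vector-valued currents, and they computed the upper bound given by the cross-tie pattern. They left open whether the two agree, so that the cross-tie is optimal, for any potential of interest other than the classical one. In the classical case the cross-tie merely ties with the one-dimensional layer.

In this paper we show that the cross-tie is optimal for a natural class of isotropic potentials. The class consists of those $W$ whose signed square root is convex in $|p|^2$ and superharmonic in $p$. Its two borderline members are $(1-|p|^2)^2$ and $\ln^2|p|$, and it contains $(1-|p|)^2$. For the whole class we find the exact energy of $180^\circ$ folds and of all folds of angle at most $90^\circ$, see Theorem \ref{t:iso}. For the logarithmic potential we find it for all angles, see Theorem \ref{t:log}. We also determine the energy of the symmetric fold for the anisotropic potential of \cite{JK}, see Theorem \ref{t:ell}. To our knowledge, these are the first Aviles--Giga type energies with a curve of wells for which a non-zero fold energy is computed and is below the one-dimensional value.

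Our lower bounds use the mechanism of \cite{JK,IMon,IMo25}. It requires two functions $a,b$ on the plane of gradients with $|a|,|b|\le\sqrt W$ and $\partial_2^2a=\partial_1^2b$. To calibrate a cross-tie, the first bound must be saturated on two opposite circular caps and the second on the other two. The new ingredient is an explicit global solution of this system. It is discontinuous, and its second derivatives carry a singular measure on the diagonals, which cancels from the equation by symmetry. For the upper bounds we write the cross-tie of \cite{ARS,DKMO03} as a minimum of translates of one convex function. Its energy then follows from the divergence theorem, even when the ties are curved.

The rest of the paper has five parts. Sec.~\ref{s:model} introduces the model, and Sec.~\ref{s:res} states the results. Sec.~\ref{s:iso} contains the general bounds, the calibration and the proof of Theorem \ref{t:iso}. Theorems \ref{t:log} and \ref{t:ell} are proved in Secs.~\ref{s:log} and \ref{s:ell}.

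\section{Model}\label{s:model}

\subsection{Energy of a fold}

Let $B\subset\R^2$ be the unit disc and let $W:\R^2\to[0,\infty)$ be continuous. For $u\in H^2(B)$ we set
\begin{equation}\label{E}
E_\eps(u):=\frac12\int_B\Big(\eps|D^2u|^2+\frac1\eps W(\nabla u)\Big)\dd x .
\end{equation}
Points in the plane of gradients are denoted by $p=(\xi,\eta)$. Let $p^\pm=(\pm s,c)$, with $s>0$, be two zeros of $W$. The fold joining them is $u_0(x):=s|x_1|+cx_2$, and its energy per unit length is
\begin{equation}\label{cell}
\cE(p^-,p^+):=\frac12\inf\Big\{\liminf_{\eps\to0}E_\eps(u_\eps)\ :\ \nabla u_\eps\to\nabla u_0\text{ in }L^1(B;\R^2)\Big\}.
\end{equation}
No periodicity or symmetry is required of $u_\eps$. The best one-dimensional layer between two zeros $p,q$ of $W$ has energy
\begin{equation}
\sigma(p,q):=\int_{[p,q]}\sqrt W\dd\cH ,
\end{equation}
where $[p,q]$ is the segment joining them.

\subsection{Isotropic potentials}\label{s:class}

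Throughout the paper $\ell:=1/\sqrt2$. Let $F\in C^2([\frac12,\infty))$ satisfy
\begin{equation}\label{HF}
F(1)=0,\qquad F'(1)<0,\qquad 0\le tF''(t)\le-F'(t)\quad\text{for all }t\ge\tfrac12 .
\end{equation}
We extend $F$ to $[0,\frac12]$ by its tangent line at $t=\frac12$ and put $w(p):=F(|p|^2)$. The extended function is convex and strictly decreasing, and $t|F'(t)|$ is non-decreasing. We call a continuous radial potential $W$ \emph{admissible} if
\begin{equation}\label{HW}
W(p)=w^2(p)\quad\text{for }|p|\ge\ell,\qquad W(p)\ge w^2(p)\quad\text{for }|p|<\ell .
\end{equation}
The main examples are
\begin{equation}\label{ex}
W_\gamma(p):=(1-|p|^\gamma)^2\quad(0<\gamma\le2),\qquad W_{\log}(p):=\ln^2\max(|p|,e^{-1}).
\end{equation}
They correspond to $F(t)=1-t^{\gamma/2}$ and $F(t)=-\frac12\ln t$. The inequality in \eqref{HW} follows from the convexity of these functions and, in the second case, from $w(0)=\frac12(1+\ln2)<1$.

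By isotropy, every fold can be brought to the form $s=\sin\alpha$, $c=\cos\alpha$ with $0<\alpha\le\frac\pi2$. The angle of the fold is $2\alpha$, and we write $\cE(\alpha)$ for its energy. The one-dimensional layer has energy $V(\cos\alpha)$, where
\begin{equation}
V(r):=\int_{-\sqrt{1-r^2}}^{\sqrt{1-r^2}}\sqrt{W(t,r)}\dd t,\qquad 0\le r\le1 .
\end{equation}

\section{Statement of results}\label{s:res}

Our first result applies to all admissible potentials. For $\frac\pi4\le\alpha\le\frac\pi2$ we define
\begin{equation}\label{Lam}
\Lambda(\alpha):=V(\ell)-\int_\ell^{\sin\alpha}\frac{rV'(r)}{\sqrt{1-r^2}}\dd r .
\end{equation}

\begin{theorem}\label{t:iso}
Let $W$ be admissible.
\begin{enumerate}
\item[(i)] If $0<\alpha\le\frac\pi4$, then $\cE(\alpha)=V(\cos\alpha)$.
\item[(ii)] If $\frac\pi4\le\alpha\le\frac\pi2$, then $\cE(\alpha)\ge\Lambda(\alpha)$.
\item[(iii)] The energy of the $180^\circ$ fold is that of the cross-tie pattern:
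\begin{equation}\label{ct}
\cE\big(\tfrac\pi2\big)=\Lambda\big(\tfrac\pi2\big)=2V(\ell)+\int_\ell^1\frac{V(r)}{(1-r^2)^{3/2}}\dd r .
\end{equation}
Moreover, $\cE(\frac\pi2)<V(0)$ whenever $F$ is not affine on $[\frac12,1]$.
\end{enumerate}
\end{theorem}

In particular, the one-dimensional $180^\circ$ fold is not optimal for $W_\gamma$ with any $\gamma<2$. It is optimal for $\gamma=2$ by \cite{JK}, so the classical potential is a borderline case. For the squared distance $W_1$ we have $V(r)=\sqrt{1-r^2}-r^2\arcosh(1/r)$. Thus $V(0)=1$, while \eqref{ct} gives $\cE(\frac\pi2)\approx0.74$.

For the other borderline potential we can treat every angle.

\begin{theorem}\label{t:log}
Let $W$ be admissible with $F(t)=-\frac12\ln t$ for $t\ge\frac12$, for instance $W=W_{\log}$. Then
\begin{equation}\label{logE}
\cE(\alpha)=\begin{cases}
2(\sin\alpha-\alpha\cos\alpha),&0<\alpha\le\frac\pi4,\\[2pt]
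2\big(\sqrt2-\sin\alpha-(\frac\pi2-\alpha)\cos\alpha\big),&\frac\pi4\le\alpha\le\frac\pi2 .
\end{cases}
\end{equation}
The one-dimensional layer is optimal if and only if $\alpha\le\frac\pi4$.
\end{theorem}

Up to normalization, \eqref{logE} is the wall energy found in \cite{ARS} for a different functional.

\begin{rmk}\label{r:mid}
For a general admissible potential we do not determine $\cE(\alpha)$ when $\frac\pi4<\alpha<\frac\pi2$. In that range we prove
\begin{equation}\label{mid}
\Lambda(\alpha)\le\cE(\alpha)\le\min\big\{V(\cos\alpha),\,2|F'(1)|\,\cE_{\log}(\alpha)\big\},
\end{equation}
where $\cE_{\log}$ is the right-hand side of \eqref{logE}. For $W_1$ we have $2|F'(1)|=1$ and $\cE_{\log}(\frac\pi2)<V(0)$, so the one-dimensional layer fails to be optimal on a whole interval of angles.
\end{rmk}

Our last result concerns the anisotropic potential considered in \cite{JK}.

\begin{theorem}\label{t:ell}
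Let $W(\xi,\eta)=(1-\xi^2-\delta^2\eta^2)^2$ with $\delta>0$, and let $p^\pm=(\pm1,0)$. Then
\begin{equation}
\cE(p^-,p^+)=\tfrac43\min(1,\delta^{-2}).
\end{equation}
\end{theorem}

The one-dimensional layer has energy $\frac43$ for every $\delta$. Its optimality for $\delta\le1$ is known \cite{JK,IMon}. The theorem shows that this threshold is sharp and gives the exact energy beyond it.

\begin{rmk}
In \cite{IMo25} the competitors are, after a rotation by $90^\circ$, vector fields whose curl tends to zero at an algebraic rate in $L^q(B)$ for some $q>2$. Our lower bounds hold for all fields whose curl tends to zero in $L^2(B)$, and our upper bounds are achieved by gradients. Hence all three theorems hold in that setting as well.
\end{rmk}

\section{Proof of Theorem \ref{t:iso}}\label{s:iso}

We start with a lower bound for general $W$. Let $w$ be a continuous function with $w^2\le W$ and $|w(p)|\le C(1+|p|^2)$. A locally Lipschitz map $\Phi:\R^2\to\R^2$ is a \emph{calibration} if, almost everywhere,
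\begin{equation}\label{cal1}
D\Phi=\begin{pmatrix}a&\omega\\-\omega&-b\end{pmatrix},\qquad |a|\le|w|,\quad|b|\le|w|,
\end{equation}
and if
\begin{equation}\label{cal2}
|\omega(p)|\le C(1+|w(p)|),\qquad|\Phi(p)|\le C(1+|p|\,|w(p)|).
\end{equation}
Here $a=\partial_\xi\Phi_1$ and $\omega=\partial_\eta\Phi_1$. The next lemma is a version of the criteria in \cite{JK,IMon,IMo25}. We prove it because our calibration is less regular than is assumed there.

\begin{lemma}\label{l:low}
Let $\Phi$ be a calibration. Let $m_\eps\in H^1(B;\R^2)$ satisfy $m_\eps\to\nabla u_0$ in $L^1$ and $\curl m_\eps\to0$ in $L^2$. Then
\[
\liminf_{\eps\to0}\frac12\int_B\Big(\eps|Dm_\eps|^2+\frac1\eps W(m_\eps)\Big)\dd x\ge2\big(\Phi_1(p^+)-\Phi_1(p^-)\big).
\]
In particular, $\cE(p^-,p^+)\ge\Phi_1(p^+)-\Phi_1(p^-)$.
\end{lemma}

\begin{proof}
Let $\Phi^\rho,a^\rho,b^\rho,\omega^\rho$ be mollifications at scale $\rho$, and let $w_\rho$ be $\rho$ plus the mollification of $|w|$. Then $\kappa:=a^\rho/w_\rho$ and $\lambda:=b^\rho/w_\rho$ are smooth with values in $[-1,1]$. For $m\in C^\infty(\overline B;\R^2)$ we have
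\[
\dv\Phi^\rho(m)=w_\rho\,(\kappa\,\partial_1m_1-\lambda\,\partial_2m_2)+\omega^\rho\curl m ,
\]
with all coefficients evaluated at $m$. Furthermore,
\begin{multline*}
|Dm|^2-2\kappa\lambda\det Dm-(\kappa\,\partial_1m_1-\lambda\,\partial_2m_2)^2\\
=(1-\kappa^2)(\partial_1m_1)^2+(1-\lambda^2)(\partial_2m_2)^2+(\partial_1m_2)^2+(\partial_2m_1)^2+2\kappa\lambda\,\partial_1m_2\,\partial_2m_1\ge0 .
\end{multline*}
By Young's inequality, therefore,
\[
\dv\Phi^\rho(m)\le\frac\eps2|Dm|^2+\frac{w_\rho^2}{2\eps}-\eps\kappa\lambda\det Dm+C(1+w_\rho)|\curl m| .
\]
The function $S(\xi,\eta):=\int_0^\xi(\kappa\lambda)(t,\eta)\dd t$ satisfies $|S(p)|\le|p|$ and
\[
\kappa\lambda\det Dm=\partial_1\big(S(m)\,\partial_2m_2\big)-\partial_2\big(S(m)\,\partial_1m_2\big).
\]
We multiply the last inequality by $\zeta\in C_c^\infty(B;[0,1])$, integrate by parts and let $\rho\to0$. This gives
\begin{multline}\label{basic}
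-\int_B\Phi(m)\cdot\nabla\zeta\dd x\le\frac12\int_B\Big(\eps|Dm|^2+\frac{w^2(m)}\eps\Big)\dd x\\
+\eps\|\nabla\zeta\|_\infty\|m\|_2\|Dm\|_2+C\big(1+\|w(m)\|_2\big)\|\curl m\|_2 .
\end{multline}
Since $w$ and $\Phi$ grow polynomially, \eqref{basic} extends to $m\in H^1(B;\R^2)$ by density and Sobolev embedding.

We may assume that the energies of $m_\eps$ are bounded along a sequence that realizes the lower limit. Then $\|Dm_\eps\|_2\le C\eps^{-1/2}$ and $\|w(m_\eps)\|_2\le C\eps^{1/2}$. The Gagliardo--Nirenberg inequality $\|m\|_2^2\le C\|m\|_1(\|Dm\|_2+\|m\|_1)$ yields $\|m_\eps\|_2\le C\eps^{-1/4}$. Hence the last two terms in \eqref{basic} tend to zero, and $|m_\eps|\,|w(m_\eps)|\to0$ in $L^1$. By \eqref{cal2} the functions $\Phi(m_\eps)$ are equi-integrable, so they converge to $\Phi(\nabla u_0)$ in $L^1$. The left-hand side of \eqref{basic} thus tends to
\[
\big(\Phi_1(p^+)-\Phi_1(p^-)\big)\int_{-1}^1\zeta(0,x_2)\dd x_2 ,
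\]
and we conclude by letting $\zeta$ increase to $1$.
\end{proof}

We now construct the calibration for admissible potentials. Let
\[
K^\pm:=\{|p|\le1,\ \pm\xi\ge\ell\}
\]
be the two lateral caps of the unit disc.

\begin{lemma}\label{l:cal}
Let $w$ be as in Sec.~\ref{s:class}. There is a calibration $\Phi$, with $\Phi_1$ odd in $\xi$ and even in $\eta$, that has the following properties.
\begin{enumerate}
\item[(a)] $\Phi\in C^1(K^\pm)$ and $b=w$ in $K^\pm$. If $w$ is harmonic in $K^\pm$, then also $a=-w$ there.
\item[(b)] $2\Phi_1(\sin\alpha,\cos\alpha)$ equals $V(\cos\alpha)$ for $0<\alpha\le\frac\pi4$ and $\Lambda(\alpha)$ for $\frac\pi4\le\alpha\le\frac\pi2$.
\item[(c)] If $F$ is not affine on $[\frac12,1]$, then $\Lambda(\frac\pi2)<V(0)$. If $w$ is harmonic in $K^\pm$, then $\Lambda(\alpha)<V(\cos\alpha)$ for all $\frac\pi4<\alpha\le\frac\pi2$.
\end{enumerate}
\end{lemma}

\begin{proof}
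We divide the argument into five steps.

\medskip\noindent\emph{Step 1: Definition.} We have $w\in W^{2,\infty}_{loc}(\R^2)$, and by \eqref{HF}
\begin{equation}\label{f}
f:=\partial_\eta^2w-\partial_\xi^2w=4F''(|p|^2)(\eta^2-\xi^2),\qquad\Delta w=4\big(F'(|p|^2)+|p|^2F''(|p|^2)\big)\le0 .
\end{equation}
Set $G(\xi,\eta):=\int_0^\eta(\eta-t)f(\xi,t)\dd t$ and $\eta_0(\xi):=\sqrt{(1-\xi^2)_+}$. We define $g$ to be even in each variable and given for $\xi,\eta\ge0$ by
\begin{equation}\label{g}
g(\xi,\eta):=\begin{cases}
\displaystyle\int_0^\ell\big(t-\max(\xi,\eta)\big)_+f(\xi,t)\dd t,&\xi<\ell,\\[10pt]
G\big(\xi,\min(\xi,\eta)\big)-G\big(\xi,\eta_0(\xi)\big),&\xi\ge\ell .
\end{cases}
\end{equation}
Finally, let $a:=w-g$ and $b(\xi,\eta):=a(\eta,\xi)$, and put
\begin{equation}\label{Phi}
\Phi(\xi,\eta):=\Big(\int_0^\xi a(t,\eta)\dd t,\ -\int_0^\eta b(\xi,t)\dd t\Big).
\end{equation}
The function $g$ is locally bounded, and it is locally Lipschitz in $\eta$, locally uniformly in $\xi$. Hence $\Phi$ is locally Lipschitz.

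\medskip\noindent\emph{Step 2: Structure of $D\Phi$.} Differentiating \eqref{g} twice in $\eta$, we find in the sense of distributions
\[
\partial_\eta^2g=f\,1_A+\mu,\qquad A:=\{|\xi|<|\eta|<\ell\}\cup\{|\xi|>\max(\ell,|\eta|)\}.
\]
The measure $\mu$ comes from the jump of $\partial_\eta g$ across the diagonals. Explicitly,
\[
\langle\mu,\varphi\rangle=\sum_{\pm,\pm}\int_0^\infty k(t)\varphi(\pm t,\pm t)\dd t ,
\]
where $k(t)=-\int_t^\ell f(t,r)\dd r$ for $t<\ell$ and $k(t)=-\int_0^tf(t,r)\dd r$ for $t\ge\ell$. Consequently,
\begin{equation}\label{sym}
\partial_\eta^2a=\tfrac12\Delta w+\tfrac12f\,(1-2\cdot1_A)-\mu .
\end{equation}
The reflection $(\xi,\eta)\mapsto(\eta,\xi)$ preserves $\Delta w$ and $\mu$, and it changes the sign of $f$. It also maps $A$ onto its complement up to a null set, so it changes the sign of $1-2\cdot1_A$. Thus \eqref{sym} is invariant under this reflection, which means that $\partial_\eta^2a=\partial_\xi^2b$.

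It follows that $T:=\partial_\eta\Phi_1+\partial_\xi\Phi_2$ satisfies $\partial_\xi\partial_\eta T=0$. So $T$ is the sum of a function of $\xi$ and a function of $\eta$. Since $T$ is odd in each variable, $T=0$. Hence $D\Phi$ has the form in \eqref{cal1}.

\medskip\noindent\emph{Step 3: Pointwise bounds.} Since $w^2-a^2=g\,(2w-g)$, we must show that $g$ and $2w-g$ never have opposite signs. The bound for $b$ then follows by reflection. Let $\xi,\eta\ge0$.

Suppose first that $\xi<\ell$. If $\eta\ge\ell$, then $g=0$. Otherwise let $M:=\max(\xi,\eta)<\ell$. For $t\ge M$, \eqref{HF} and \eqref{f} give $0\le f(\xi,t)\le-4F'(\xi^2+t^2)$. Therefore
\[
0\le g(\xi,\eta)\le-\int_M^\ell4tF'(\xi^2+t^2)\dd t=2w(\xi,M)-2w(\xi,\ell)\le2w(\xi,\eta),
\]
where we used $w(\xi,\ell)\ge0$ and the monotonicity of $F$.

Suppose now that $\xi\ge\ell$. For $0<\eta<\xi$ we have
\begin{equation}\label{conc}
\partial_\eta^2g=f\le0,\qquad\partial_\eta^2(2w-g)=\Delta w\le0,
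\end{equation}
and both functions have zero slope at $\eta=0$. For $\eta>\xi$, $g$ is constant and $w$ decreases. So $g(\xi,\cdot)$ and $(2w-g)(\xi,\cdot)$ are both non-increasing on $[0,\infty)$. If $\xi\le1$, both vanish at $\eta_0(\xi)\le\ell\le\xi$, and hence they cannot have opposite signs. If $\xi>1$, both are non-positive at $\eta=0$, and hence everywhere. This proves \eqref{cal1}.

\medskip\noindent\emph{Step 4: Growth.} The convexity of $F$ gives $|w(p)|\le C(1+|p|^2)$. By \eqref{Phi} we have $|\Phi(p)|\le|p|\max(w(0),|w(p)|)$. This implies the second bound in \eqref{cal2}, because $|w|$ is bounded away from zero for $|p|\ge2$.

For $|\xi|\ge\ell$, the monotonicity found in Step 3 gives $|\partial_\eta a|\le|\partial_\eta w|$. For $|\xi|<\ell$, the function $\partial_\eta g$ is bounded. Since $t|F'(t)|$ is non-decreasing, we obtain
\[
|\omega(p)|\le C+\int_0^{|\xi|}2|\eta|\,|F'(t^2+\eta^2)|\dd t\le C+\pi|p|^2|F'(|p|^2)| .
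\]
By convexity, $t|F'(t)|\le2|F(t)|$ for $t\ge2$. The first bound in \eqref{cal2} follows, and $\Phi$ is a calibration.

\medskip\noindent\emph{Step 5: Behavior on the caps.} Since $g=0$ for $|\xi|<\ell\le|\eta|$, we have
\begin{equation}\label{caps}
\Phi_1=\int_0^\xi w(t,\eta)\dd t\quad\text{if }|p|\le1,\ |\eta|\ge\ell,\qquad\quad\Phi_2=-\int_0^\eta w(\xi,t)\dd t\quad\text{in }K^\pm .
\end{equation}
Thus $\Phi_2\in C^1(K^\pm)$ and $b=w$ in $K^\pm$. The derivatives $\partial_\xi\Phi_1=a$ and $\partial_\eta\Phi_1=-\partial_\xi\Phi_2$ are continuous in $K^\pm$, so $\Phi\in C^1(K^\pm)$. If $\Delta w=0$ in $K^\pm$, then by \eqref{conc} the function $2w-g$ is affine on each vertical chord of $K^\pm$ and vanishes at its ends. Hence $g=2w$ and $a=-w$ there. This proves (a).

The first formula in \eqref{caps} gives (b) for $\alpha\le\frac\pi4$. Next, consider the arc $p(r)=(r,\sqrt{1-r^2})$ with $\ell\le r<1$. On it $2\Phi_2=-V(r)$, by \eqref{caps}. Also $a=b=0$ there, so $D\Phi$ is antisymmetric and $p'(r)\cdot\frac{\mathrm d}{\mathrm dr}\Phi(p(r))=0$. In other words,
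\[
2\frac{\mathrm d}{\mathrm dr}\Phi_1(p(r))=-\frac{rV'(r)}{\sqrt{1-r^2}} .
\]
Integrating from $r=\ell$, where $2\Phi_1=V(\ell)$, we obtain the rest of (b).

Finally, for $\alpha\ge\frac\pi4$ we have by (b) and \eqref{HW}
\[
\Lambda(\alpha)=\int_{-s}^s(w-g)(t,c)\dd t\le V(c)-\int_{-s}^sg(t,c)\dd t ,
\]
and $g\ge0$ in the unit disc by Step 3. If $F''(\xi^2)>0$ for some $\xi\in(\ell,1)$, then $g(\cdot,0)>0$ near $\xi$, by \eqref{g}. If $w$ is harmonic in $K^\pm$ and $s>\ell$, then $g(t,c)=2w(t,c)>0$ for $\ell<t<s$. This proves (c).
\end{proof}

We turn to upper bounds. A Lipschitz function $v:\R^2\to\R$ is a \emph{pattern} if $\nabla v\in BV_{loc}$, $W(\nabla v)=0$ almost everywhere, and there are a closed set $J$ of locally finite length and a locally finite set $N$ such that:
\begin{itemize}
\item $v\in W^{2,\infty}_{loc}(\R^2\setminus(J\cup N))$;
\item near each point of $J\setminus N$ we have $v=v_*\pm|d|$ and $J=\{d=0\}$, with $v_*$ and $d$ smooth and $\nabla d\ne0$.
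\end{itemize}
On $J\setminus N$ we write $\sigma_v:=\sigma(\nabla v^-,\nabla v^+)$, where $\nabla v^\pm$ are the two traces. The following lemma is an elementary case of the constructions in \cite{CDL,Pol}. We include a proof since $W$ need not be differentiable.

\begin{lemma}\label{l:up}
Assume that $W(p)\le C\dist(p,W^{-1}(0))^2$ on bounded sets. Let $v$ be a pattern such that $\nabla v$ is $1$-periodic in $x_2$ and $\nabla v\to p^\pm$ uniformly as $x_1\to\pm\infty$. Then
\begin{equation}\label{I}
\cE(p^-,p^+)\le\cI(v):=\int_{J\cap\{0\le x_2<1\}}\sigma_v\dd\cH .
\end{equation}
\end{lemma}

\begin{proof}
We claim that for every pattern $v$ there are smooth functions $v_\eps$ with $\nabla v_\eps\to\nabla v$ in $L^1(B)$ and
\begin{equation}\label{rec}
\limsup_{\eps\to0}E_\eps(v_\eps)\le\int_{J\cap\overline B}\sigma_v\dd\cH .
\end{equation}
Let us grant this and apply it to $v^L(x):=Lv(x/L)$. The right-hand side of \eqref{rec} is then at most $(2+2L)\cI(v)$, and $\nabla v^L\to\nabla u_0$ in $L^1(B)$ as $L\to0$. A diagonal argument gives \eqref{I}.

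To prove the claim, let $v^0_\eps$ be the mollification of $v$ at scale $\eps$. Then $|D^2v^0_\eps|\le C/\eps$ and $W(\nabla v^0_\eps)\le C|\nabla v^0_\eps-\nabla v|$. So the energy density of $v_\eps^0$ is at most $C|D^2v^0_\eps|+C\eps^{-1}|\nabla v^0_\eps-\nabla v|$. Every weak-$*$ limit of these densities is therefore bounded by $C|D^2v|$. On compact subsets of $\R^2\setminus(J\cup N)$ the density is $O(\eps)$.

Call $\Theta$ a profile if it is smooth and convex and $\Theta(t)=|t|$ for large $|t|$. At a point $x\in J\setminus N$ put
\[
I(x,\Theta):=\frac1{2|\nabla d|}\int_\R\Big(|\nabla d|^4(\Theta'')^2+W(\nabla v_*\pm\Theta'\nabla d)\Big)\dd t .
\]
The one-dimensional Modica--Mortola argument \cite{Mod}, applied to $\Theta'$, gives $\inf_\Theta I(x,\Theta)=\sigma_v(x)$. Note that any smooth non-decreasing function equal to $\pm1$ near $\pm\infty$ is, after a translation, the derivative of a profile.

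Fix $\tau>0$. Both $I(\cdot,\Theta)$ and $\sigma_v$ are continuous along $J\setminus N$. We can therefore choose finitely many disjoint compact arcs $\Gamma_j\subset(J\setminus N)\cap\overline B$ and profiles $\Theta_j$ such that
\[
\cH\big((J\cap\overline B)\setminus\textstyle\bigcup_j\Gamma_j\big)\le\tau,\qquad I(\cdot,\Theta_j)\le\sigma_v+\tau\quad\text{on }\Gamma_j .
\]
We may also arrange that the arcs have disjoint neighborhoods $U_j$, not meeting $N$, in which $v=v_{*j}\pm|d_j|$. Take $\chi_j\in C_c^\infty(U_j;[0,1])$ equal to $1$ near $\Gamma_j$, and set
\[
v_\eps:=v^0_\eps+\sum_j\chi_j\,(v^j_\eps-v^0_\eps),\qquad v^j_\eps:=v_{*j}\pm\eps\,\Theta_j(d_j/\eps).
\]
Clearly $\nabla v_\eps\to\nabla v$ in $L^1(B)$.

On $\supp\chi_j$, outside a layer $\{|d_j|\le C_j\eps\}$, we have $v^j_\eps=v$, $\nabla v_\eps=\nabla v+O(\eps)$ and $D^2v_\eps=O(1)$. The energy density there is $O(\eps)$. Inside the layer we have $|v^j_\eps-v^0_\eps|\le C_j\eps$. Hence $|\nabla v_\eps|\le C_j$ and $|D^2v_\eps|\le C_j/\eps$ there for small $\eps$, with $C_j$ independent of $\chi_j$.

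It follows that every weak-$*$ limit of the energy densities of $v_\eps$ is supported in $J\cup N$ and has these properties:
\begin{itemize}
\item it equals $I(\cdot,\Theta_j)\cH$ on $\Gamma_j$, by the coarea formula;
\item it is at most $C_j\cH$ on $J\cap\supp\chi_j$;
\item it is at most $C|D^2v|$ elsewhere.
\end{itemize}
The measure $|D^2v|$ does not charge $N$ and is at most $C\cH$ on $J$. We finally choose $\chi_j$ so that $\sum_jC_j\cH((J\cap\supp\chi_j)\setminus\Gamma_j)\le\tau$. This gives \eqref{rec} up to an error $C\tau$, and another diagonal argument removes the error.
\end{proof}

The cross-tie is built from the convex function
\[
h(x):=\max\{p\cdot x:|p|\le1,\ |\eta|\le\ell\}=\begin{cases}|x|,&|x_2|\le|x_1|,\\ \ell(|x_1|+|x_2|),&|x_2|\ge|x_1|.\end{cases}
\]
For $\frac\pi4<\alpha\le\frac\pi2$, that is, for $0\le c<\ell$, we define
\begin{equation}\label{v}
v:=\min_{n\in\Z}v_n,\qquad v_n(x):=cn+h(x_1,x_2-n).
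\end{equation}

\begin{lemma}\label{l:ct}
Let $W$ be admissible. The function $v$ in \eqref{v} satisfies the assumptions of Lemma \ref{l:up}. Its jump set consists of the $x_2$-axis and the integer vertical translates of a $C^1$ graph $\Gamma$, which is the line $x_2=\frac12$ when $c=0$. All segments $[\nabla v^-,\nabla v^+]$ lie in $\{\ell\le|p|\le1\}$, and those associated with $\Gamma$ lie in $K^\pm$. If $\nu$ is the unit normal to $\Gamma$, then
\begin{equation}\label{defect}
\cI(v)=\Lambda(\alpha)+\int_\Gamma\nu_1^2\Big(\int_{[\nabla v^-,\nabla v^+]}(w+a)\dd\cH\Big)\dd\cH .
\end{equation}
\end{lemma}

\begin{proof}
For $\pm x_1>0$ the gradient $\nabla h$ is locally Lipschitz and takes values in the arc $K^\pm\cap\{|p|=1\}$. Moreover, $\partial_2h$ is $x_2/|x|$ truncated to $[-\ell,\ell]$. Consider
\[
(v_0-v_1)(x)=\int_{x_2-1}^{x_2}\partial_2h(x_1,t)\dd t-c .
\]
As a function of $x_2$, it increases from $-\ell-c<0$ to $\ell-c>0$. For $x_1\ne0$ its derivative is positive except where it takes one of these two extreme values. So it has a unique zero $x_2=y(x_1)$, and $y$ is $C^1$ for $x_1\neq0$. Near $x_1=0$ we have $y\equiv\frac12(1+c/\ell)\in(0,1)$. If $c=0$, then $y\equiv\frac12$ by symmetry. Let $\Gamma$ be the graph of $y$. By translation,
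\[
v=v_n\qquad\text{for }\ n-1+y(x_1)\le x_2\le n+y(x_1).
\]

At a point of $\Gamma$ with $x_1\ne0$, the vectors $\nabla v_0$ and $\nabla v_1$ are distinct unit vectors in the same cap $K^\pm$. The tangent to $\Gamma$ is parallel to their sum, so $|y'|<1$. Hence $\Gamma$ meets each of the lines $x_2=\pm x_1$ and $x_2=1\pm x_1$ at most once. Let $N$ consist of the integer vertical translates of these intersection points, of $(0,y(0))$ and of the origin.

Near any point of $\Gamma\setminus N$, the function $v$ is the minimum of two smooth functions with different gradients. Near any point of the $x_2$-axis outside $N$, it is $\ell|x_1|$ plus an affine function, and its gradient jumps from $(-\ell,\pm\ell)$ to $(\ell,\pm\ell)$. Also $\nabla v\in BV_{loc}$, because each $v_n$ is convex and Lipschitz and the graphs are Lipschitz. Thus $v$ is a pattern, and $\nabla v$ is $1$-periodic in $x_2$.

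For $x_1\ne0$, the convex function $t\mapsto ct+h(x_1,x_2-t)$ has the unique minimizer $t=x_2-c|x_1|/s$. The minimizing integer in \eqref{v} lies within distance $1$ of it. So $\nabla v(x)=\nabla h(x_1,c|x_1|/s+O(1))$, which tends to $p^\pm$ uniformly as $x_1\to\pm\infty$.

It remains to prove \eqref{defect}. Let $\Phi$ be the calibration of Lemma \ref{l:cal}. The field $\Phi(\nabla v)$ is bounded and belongs to $BV_{loc}$. It is divergence-free away from $J$, since $D\Phi$ is antisymmetric on the arcs $K^\pm\cap\{|p|=1\}$. By \eqref{caps}, its normal jump across the $x_2$-axis is $V(\ell)=\sigma_v$. On $\Gamma$ the function $v$ is a minimum, so $\nabla v^+-\nabla v^-$ is a negative multiple of $\nu$, where $\nabla v^+$ is the trace on the side into which $\nu$ points. By \eqref{cal1} and Lemma \ref{l:cal}(a),
\begin{align*}
\big(\Phi(\nabla v^+)-\Phi(\nabla v^-)\big)\cdot\nu&=\int_{[\nabla v^-,\nabla v^+]}(w\nu_2^2-a\nu_1^2)\dd\cH\\
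&=\sigma_v-\nu_1^2\int_{[\nabla v^-,\nabla v^+]}(w+a)\dd\cH .
\end{align*}
We now apply the divergence theorem on $(-R,R)\times(\R/\Z)$. As $R\to\infty$, the boundary flux tends to $\Phi_1(p^+)-\Phi_1(p^-)=\Lambda(\alpha)$. Since $\sigma_v\ge0$ and $w+a\ge0$ in $K^\pm$, monotone convergence gives \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iso}]
Lemmas \ref{l:low} and \ref{l:cal}(b) give (ii) and the lower bound in (i). Admissible potentials satisfy the hypothesis of Lemma \ref{l:up}, and the choice $v=u_0$ there gives $\cE(\alpha)\le V(\cos\alpha)$ for every $\alpha$. This proves (i).

For $\alpha=\frac\pi2$ the curve $\Gamma$ is horizontal, so $\nu_1=0$ in \eqref{defect}. Hence $\cE(\frac\pi2)\le\cI(v)=\Lambda(\frac\pi2)$, and equality holds by (ii). The second expression in \eqref{ct} follows from \eqref{Lam} by integration by parts, since $V(r)=O((1-r)^{3/2})$ as $r\to1$ and $\ell/\sqrt{1-\ell^2}=1$. The strict inequality is Lemma \ref{l:cal}(c).
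\end{proof}

\section{Proof of Theorem \ref{t:log}}\label{s:log}

Here $w(p)=-\ln|p|$ for $|p|\ge\ell$. A direct integration gives, for $\ell\le r\le1$,
\[
V(r)=2\big(\sqrt{1-r^2}-r\arccos r\big),\qquad V'(r)=-2\arccos r .
\]
The first line of \eqref{logE} is therefore Theorem \ref{t:iso}(i).

Let $\alpha>\frac\pi4$. Since $w$ is harmonic in $K^\pm$, Lemma \ref{l:cal}(a) gives $w+a=0$ there. The last term in \eqref{defect} thus vanishes, whatever the shape of $\Gamma$. By Lemma \ref{l:up} and Theorem \ref{t:iso}(ii),
\begin{equation}\label{logI}
\cE(\alpha)=\cI(v)=\Lambda(\alpha).
\end{equation}
Substituting $r=\cos\phi$ in \eqref{Lam}, we find
\[
\Lambda(\alpha)=2\ell\big(1-\tfrac\pi4\big)+2\int_{\pi/2-\alpha}^{\pi/4}\phi\cos\phi\dd\phi=2\big(\sqrt2-\sin\alpha-(\tfrac\pi2-\alpha)\cos\alpha\big).
\]
By Lemma \ref{l:cal}(c), this is strictly less than $V(\cos\alpha)$. \qed

\medskip
We can now also justify \eqref{mid}. For any admissible potential, the monotonicity of $t|F'(t)|$ implies
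\[
0\le w(p)\le2|F'(1)|\ln\frac1{|p|}\qquad\text{for }\ell\le|p|\le1 .
\]
The function $v$ in \eqref{v} does not depend on $W$, and $\cI(v)$ involves $W$ only in this annulus. So \eqref{logI} gives $\cI(v)\le2|F'(1)|\,\cE_{\log}(\alpha)$, and Lemma \ref{l:up} applies. The other two bounds in \eqref{mid} were obtained in the proof of Theorem \ref{t:iso}.

\section{Proof of Theorem \ref{t:ell}}\label{s:ell}

Let $w:=1-\xi^2-\delta^2\eta^2$ and $\kappa:=\min(1,\delta^{-2})$. For the lower bound we use a rescaled Jin--Kohn entropy \cite{JK},
\[
\Phi(\xi,\eta):=\kappa\Big(\xi-\tfrac13\xi^3-\delta^2\xi\eta^2,\ -\delta^2\big(\eta-\xi^2\eta-\tfrac13\delta^2\eta^3\big)\Big).
\]
It satisfies \eqref{cal1} and \eqref{cal2} with $a=\kappa w$, $b=\kappa\delta^2w$ and $\omega=-2\kappa\delta^2\xi\eta$. Lemma \ref{l:low} gives $\cE(p^-,p^+)\ge\frac43\kappa$.

The potential satisfies the hypothesis of Lemma \ref{l:up}, and the choice $v=u_0$ gives $\cE(p^-,p^+)\le\frac43$. For the other upper bound we use a row of vortices,
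\[
v(x):=\min_{n\in\Z}\sqrt{x_1^2+\delta^{-2}(x_2-n)^2}.
\]
This is a pattern with $N=\{0\}\times\Z$ and $J=\R\times(\Z+\frac12)$. Its gradient is $1$-periodic in $x_2$ and tends to $p^\pm$ uniformly as $x_1\to\pm\infty$. At the point $(x_1,\frac12)$ the two traces of the gradient are $(\xi,\pm\delta^{-1}\sqrt{1-\xi^2})$, where
\[
x_1=\frac{\xi}{2\delta\sqrt{1-\xi^2}},\qquad-1<\xi<1 .
\]
Hence $\sigma_v=\frac4{3\delta}(1-\xi^2)^{3/2}$ and $\mathrm dx_1=\frac1{2\delta}(1-\xi^2)^{-3/2}\dd\xi$. It follows that
\[
\cI(v)=\int_{-1}^1\frac{2}{3\delta^2}\dd\xi=\frac4{3\delta^2},
\]
and Lemma \ref{l:up} completes the proof. \qed

\end{document}
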